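\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A pathwise mean field limit for ESRF]{A pathwise proof of the mean field limit of Ensemble Square Root Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

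\begin{abstract}
We give a short proof of the propagation of chaos theorem of Lange and Stannat for Ensemble Square Root Filters with a Lipschitz signal model and linear observations. The error of each particle is measured relative to the size of its own mean field trajectory. In discrete time, one deterministic induction bounds the largest relative error by the sampling error of an i.i.d.\ average. This yields almost sure convergence, the rate $M^{-1/2}$ in the ensemble size $M$, and the optimal moment exponent. In continuous time the same quantity gives almost sure convergence under second moments. Neither convergence proof uses an a priori moment bound for the interacting ensemble.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
An Ensemble Square Root Filter (ESRF) tracks a hidden signal with $M$ particles, which alternately follow the signal model and undergo a common affine correction; see \cite{tippett2003} for a survey. The signal in $\R^d$ and its observations in $\R^q$ are
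\[
X_k^{\rm ref}=B(X_{k-1}^{\rm ref})+CW_k,\qquad Y_k=HX_k^{\rm ref}+\Gamma V_k.
\]
Here $B$ is globally Lipschitz, $H,C,\Gamma$ are matrices, and the $W_k,V_k$ are independent standard Gaussian vectors. We put $Q=CC^\top$ and require $R=\Gamma\Gamma^\top$ to be invertible.

Lange and Stannat \cite[Theorem 3.1]{lange2021} showed that, as $M\to\infty$, the particles converge almost surely to independent copies of a mean field process. They also obtained the rate $M^{-1/2}$ in $L^p$ \cite[Theorem 3.6]{lange2021}. Their method comes from the work of Le Gland, Monbet and Tran \cite{leGland2011} on the filter with perturbed observations. One bounds the covariance of the interacting ensemble uniformly in $M$ and derives a recursion for the averaged error, with random coefficients. Separate arguments then treat the mean square error, single particles, higher powers and expectations. A more concise version of the $L^p$ argument of \cite{leGland2011} is given in \cite{calvello2024}. The recent paper \cite{jorgensen2026} covers nonlinear updates in a sub-Gaussian setting, and it too passes through moment bounds for the interacting system.

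We keep the coupling used in these papers and change the quantity that is estimated. The particles interact only through the coefficients of one affine map. An error in these coefficients displaces each particle by an amount proportional to its size. We therefore divide the error of particle $i$ by a weight $Z^{(i)}$, the size of its mean field trajectory, and take the maximum over $i$. Proposition \ref{prop:key} bounds this maximum for every $M$ and every realization of the noise. Probability enters only afterwards, and only for i.i.d.\ variables. The convergence theorem (Theorem \ref{thm:as}) and the rate (Theorem \ref{thm:rate}) then take a few lines each.

The bound also settles which moments are needed. The statement of \cite[Theorem 3.1]{lange2021} assumes second moments and does not specify the exponent $p$ with which the errors are averaged. For $p>2$, its proof involves the empirical $p$-th moment of the mean field particles. We show that a moment of order $3p/(p+1)$, which is less than $p$, suffices, and that no lower order does (Proposition \ref{prop:sharp}). In particular, the assertion under second moments alone holds exactly for $p\le2$.

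The continuous-time model is
\begin{equation}\label{eq:model}
\dd X_t^{\rm ref}=B(X_t^{\rm ref})\dd t+C\dd W_t,\qquad
\dd Y_t=HX_t^{\rm ref}\dd t+\Gamma\dd V_t,
\end{equation}
with independent Brownian motions $W,V$ and $Y_0=0$. Following results for linear models \cite{delMoral2016} and fully observed models \cite{deWiljes2018}, convergence in probability for almost every observation path is the content of \cite[Theorem 4.2]{lange2021}. Correlated noise is treated in \cite{ertel2022}, and a rough path approach for bounded observation functions in \cite{coghi2021}. In Theorem \ref{thm:cont} the weighted maximum gives almost sure convergence under the hypotheses of \cite{lange2021}.

Besides the coupling, several ideas are borrowed. For linear models, convergence was deduced from continuity of the update in the mean and covariance in \cite{mandel2011,kwiatkowski2015}. Treating a mean field limit as a pathwise stability statement goes back to Tanaka \cite{tanaka1984}; see \cite{coghi2020}. Controlling the largest particle error up to a threshold is familiar from kinetic theory, for example \cite{lazarovici2017}. Removing the observation integral by partial integration is Clark's device from robust filtering \cite{clark1978}.

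\subsection{Notation}
We use the Euclidean norm for vectors, the spectral norm for matrices, and the sum of the norms for tuples. Ensemble averages are written $\av{u}=\frac1M\sum_{i=1}^Mu^{(i)}$. Dependence on $M\ge2$ is usually suppressed, and limits are taken as $M\to\infty$.

For i.i.d.\ random vectors $\xi^{(i)}$ with $\E\|\xi^{(1)}\|^s<\infty$ we use the classical facts
\begin{align}
\av{\xi}-\E\xi^{(1)}&=o(M^{1/s-1})\quad\text{a.s.}&&\text{if }1\le s<2,\label{eq:slln}\\
\big\|\av{\xi}-\E\xi^{(1)}\big\|_{L^s}&=O(M^{-1/2})&&\text{if }2\le s<\infty.\label{eq:mz}
\end{align}
The case $s=1$ is the strong law of large numbers. The others are due to Marcinkiewicz and Zygmund; see \cite[Chapters 3 and 6]{gut2013}.

\section{Algorithms}

\subsection{Discrete time}
\noindent
The observations $Y_1,Y_2,\dots$ are held fixed. Let $X_0^{(i),a}$, $i\ge1$, have law $\bar\pi_0$, let $W_k^{(i)}$, $i,k\ge1$, be standard Gaussian, and let all these variables be independent. The forecast and analysis ensembles are
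\begin{equation}\label{eq:esrf}
\begin{aligned}
X_k^{(i),f}&=B(X_{k-1}^{(i),a})+CW_k^{(i)},\\
X_k^{(i),a}&=\cT(P_k^f)X_k^{(i),f}+b_k(\bar x_k^f,P_k^f),\qquad 1\le i\le M,
\end{aligned}
\end{equation}
with empirical mean and covariance
\begin{equation}\label{eq:emp}
\bar x_k^f=\av{X_k^f},\qquad
P_k^f=\frac{M}{M-1}\Big(\av{X_k^f(X_k^f)^\top}-\bar x_k^f(\bar x_k^f)^\top\Big),
\end{equation}
and with
\begin{align*}
b_k(m,P)&=m+\cK(P)(Y_k-Hm)-\cT(P)m,\\
\cK(P)&=PH^\top(R+HPH^\top)^{-1}.
\end{align*}
Thus the mean receives the Kalman update, and the deviations from it are multiplied by the $d\times d$ matrix $\cT(P_k^f)$. The map $\cT$ specifies the filter.

\begin{assum}\label{ass:T}
There are $\cL,\ell\ge0$ such that, for all symmetric positive semidefinite $P,P'$,
\begin{equation}\label{eq:lip}
\|\cT(P)-\cT(P')\|\le\cL\,(1+\|P\|+\|P'\|)^\ell\,\|P-P'\|.
\end{equation}
\end{assum}

\noindent
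The hypothesis in \cite{lange2021} is the case $\ell=2$ together with a linear growth bound, which we do not need. The gain $\cK$ satisfies an estimate of the form \eqref{eq:lip} with $\ell=1$, because $G(P)=(R+HPH^\top)^{-1}$ is bounded and Lipschitz:
\[
\|G(P)\|\le\|R^{-1}\|,\qquad G(P)-G(P')=G(P)H(P'-P)H^\top G(P').
\]

\subsection{Continuous time}
\noindent
Let the initial values $X_0^{(i)}\sim\bar\pi_0$ and the standard Brownian motions $W^{(i)}$ be independent of each other and of \eqref{eq:model}. Put
\[
\eta_t=H^\top R^{-1}Y_t,\qquad\Theta=H^\top R^{-1}H.
\]
The ensemble Kalman--Bucy filter studied in \cite{lange2021} is
\begin{equation}\label{eq:enkbf}
\dd X_t^{(i)}=\Big(B(X_t^{(i)})-\tfrac12P_t\Theta(X_t^{(i)}+\bar x_t)\Big)\dd t+C\dd W_t^{(i)}+P_t\,\dd\eta_t,
\end{equation}
where $\bar x_t,P_t$ are formed from $X_t^{(1)},\dots,X_t^{(M)}$ as in \eqref{eq:emp}. Write $\hat X_t^{(i)}=X_t^{(i)}-\bar x_t$ and
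\[
S_t=\tfrac{M}{M-1}\av{B(X_t)\hat X_t^\top},\qquad F_t=S_t+S_t^\top+Q-P_t\Theta P_t.
\]

\begin{lemma}\label{lem:P}
The system \eqref{eq:enkbf} has a unique global strong solution, and $P_t=P_0+\int_0^tF_s\,\dd s+N_t$, where
\[
N_t=\frac1{M-1}\sum_{i=1}^M\int_0^t\Big(\hat X_s^{(i)}(C\dd W_s^{(i)})^\top+C\dd W_s^{(i)}(\hat X_s^{(i)})^\top\Big).
\]
\end{lemma}

\noindent
These facts about a fixed $M$ appear in \cite[Section 2.2]{lange2021}. Appendix \ref{app:P} contains a proof.

\section{Mean field limit - discrete time}
\noindent
Suppose that $\bar\pi_0$ has finite second moments. The mean field particles start from $\bar X_0^{(i),a}=X_0^{(i),a}$ and use the same noise as the ensemble:
\begin{equation}\label{eq:mf}
\begin{aligned}
\bar X_k^{(i),f}&=B(\bar X_{k-1}^{(i),a})+CW_k^{(i)},\\
\bar X_k^{(i),a}&=\cT(\bar P_k^f)\bar X_k^{(i),f}+b_k(\bar m_k^f,\bar P_k^f).
\end{aligned}
\end{equation}
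Here $\bar m_k^f,\bar P_k^f$ are the mean and covariance of the law of $\bar X_k^{(i),f}$. By induction, $\bar X_k^{(i),f/a}$ is a deterministic Lipschitz function of $(X_0^{(i),a},W_1^{(i)},\dots,W_k^{(i)})$, the same for all $i$. Hence the mean field particles are well defined and i.i.d., and they have every finite moment that $\bar\pi_0$ has.

\subsection{Main results}
Define the residuals and their averages by
\[
r_k^{(i),f/a}=X_k^{(i),f/a}-\bar X_k^{(i),f/a},\qquad
\Delta_k^{M,p,f/a}=\av{\|r_k^{f/a}\|^p}^{1/p},
\]
with the maximum over $i\le M$ in the case $p=\infty$.

\begin{theorem}\label{thm:as}
Suppose that Assumption \ref{ass:T} holds and that $\bar\pi_0$ has finite second moments. Then, for all $i,k\ge1$ and $0<p\le2$,
\[
\|r_k^{(i),f/a}\|\to0\quad\text{and}\quad\Delta_k^{M,p,f/a}\to0\qquad\text{a.s.}
\]
The second limit also holds for $2<p\le\infty$ if $\bar\pi_0$ has a finite moment of order $3p/(p+1)$, read as $3$ for $p=\infty$.
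\end{theorem}

\noindent
Fix a time horizon $n$ and let $\phi(x)=(x,xx^\top)$. The weights and the sampling error are
\begin{align*}
Z^{(i)}&=\Big(1+\sum_{k=1}^n\|\bar X_k^{(i),f}\|^2\Big)^{1/2},\\
\delta&=\frac1M+\sum_{k=1}^n\big\|\av{\phi(\bar X_k^f)}-\E\phi(\bar X_k^{(1),f})\big\|.
\end{align*}
Both involve only the i.i.d.\ particles. Taking traces shows that
\begin{equation}\label{eq:Z}
\av{Z^2}\le\E(Z^{(1)})^2+d\,\delta.
\end{equation}

\begin{proposition}\label{prop:key}
There are deterministic constants $c,J$ such that, for all $M\ge2$, all $1\le k\le n$ and every realization,
\[
\eps_k^{f/a}:=\max_{i\le M}\frac{\|r_k^{(i),f/a}\|}{Z^{(i)}}\le c\,\delta(1+\delta)^J.
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{small} if its norm is at most $c\,\delta(1+\delta)^J$ for some deterministic $c,J\ge0$ independent of $M$. Sums, products and constant multiples of small quantities are small. Write $u\approx\bar u$ if $\bar u$ is a deterministic constant and $u-\bar u$ is small. This relation is preserved by sums and products and, in view of \eqref{eq:lip}, by the maps $\cT$ and $\cK$.

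We argue by induction, starting from $\eps_0^a=0$. If $\eps_{k-1}^a$ is small, then so is $\eps:=\eps_k^f\le\|B\|_{\rm Lip}\,\eps_{k-1}^a$. From $\|\phi(x+r)-\phi(x)\|\le\|r\|(1+2\|x\|+\|r\|)$ we get
\[
\|\phi(X_k^{(i),f})-\phi(\bar X_k^{(i),f})\|\le\eps(3+\eps)(Z^{(i)})^2.
\]
Averaging over $i$ gives
\[
\big\|\av{\phi(X_k^f)}-\E\phi(\bar X_k^{(1),f})\big\|\le\eps(3+\eps)\av{Z^2}+\delta,
\]
which is small by \eqref{eq:Z}. Since $\frac M{M-1}\approx1$, formula \eqref{eq:emp} yields $\bar x_k^f\approx\bar m_k^f$ and $P_k^f\approx\bar P_k^f$. Consequently
\[
A:=\cT(P_k^f)-\cT(\bar P_k^f)\quad\text{and}\quad
v:=b_k(\bar x_k^f,P_k^f)-b_k(\bar m_k^f,\bar P_k^f)
\]
are small. Subtracting \eqref{eq:mf} from \eqref{eq:esrf}, we find
\[
r_k^{(i),a}=\big(\cT(\bar P_k^f)+A\big)r_k^{(i),f}+A\bar X_k^{(i),f}+v.
\]
Division by $Z^{(i)}$ shows that $\eps_k^a\le(\|\cT(\bar P_k^f)\|+\|A\|)\eps+\|A\|+\|v\|$, and this is small.
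\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Take $n=k$ and write $\eps=\eps_k^{f/a}$. By definition,
\begin{equation}\label{eq:transfer}
\|r_k^{(i),f/a}\|\le\eps Z^{(i)},\qquad\Delta_k^{M,p,f/a}\le\eps\av{Z^p}^{1/p}.
\end{equation}
The strong law gives $\delta\to0$, hence $\eps\to0$ a.s. It also shows that $\av{Z^p}$ stays bounded if $\bar\pi_0$ has a finite $p$-th moment. This proves the first limit, and the second for all such $p$, in particular for $p\le2$.

For the refinement, let $p>2$ and $\alpha=3p/(p+1)\in(2,3]$. By \eqref{eq:slln} with $s=\alpha/2$, both $\delta$ and $\eps$ are a.s.\ $o(M^{2/\alpha-1})$. Since $\alpha\le p$,
\[
\av{Z^p}^{1/p}\le M^{1/\alpha-1/p}\av{Z^\alpha}^{1/\alpha}=O(M^{1/\alpha-1/p})\quad\text{a.s.}
\]
The product is $o(M^{3/\alpha-1-1/p})=o(1)$.
\end{proof}

\noindent
The rate is read off from the same bound.

\begin{theorem}\label{thm:rate}
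If Assumption \ref{ass:T} holds and $\bar\pi_0$ has finite moments of all orders, then for all $k\ge1$ and $2\le p<\infty$,
\[
\sup_{M\ge2}\sqrt M\,\big\|\Delta_k^{M,p,f/a}\big\|_{L^p}<\infty.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:mz}, $\|\delta\|_{L^s}=O(M^{-1/2})$ for every finite $s\ge2$. Proposition \ref{prop:key} gives $\eps\le2^Jc\,(\delta+\delta^{J+1})$, so $\|\eps\|_{L^{2p}}=O(M^{-1/2})$. Finally, \eqref{eq:transfer} and the Cauchy--Schwarz inequality give $\|\Delta_k^{M,p,f/a}\|_{L^p}\le\|\eps\|_{L^{2p}}\|Z^{(1)}\|_{L^{2p}}$.
\end{proof}

\subsection{The moment condition}
The exponent in Theorem \ref{thm:as} cannot be lowered, even for one step of the usual square root filter in a scalar linear model.

\begin{proposition}\label{prop:sharp}
Let $2<p\le\infty$ and $\alpha=3p/(p+1)$. Take $d=q=1$, $B(x)=x$, $C=H=R=1$ and $\cT(P)=(1+P)^{-1/2}$. If $\bar\pi_0((x,\infty))=x^{-\alpha}$ for $x\ge1$, then $\limsup_M\Delta_1^{M,p,a}>0$ a.s.
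\end{proposition}

\noindent
Here $\cT$ is bounded and Lipschitz, and $\bar\pi_0$ has all moments of order below $\alpha$, including the second. The proof is in Appendix \ref{app:sharp}. The result is not used elsewhere.

\section{Mean field limit - continuous time}
\noindent
Let $\P^Y,\E^Y$ denote probability and expectation given the observation path. The mean field particles start from $\bar X_0^{(i)}=X_0^{(i)}$ and solve
\begin{equation}\label{eq:mfc}
\dd\bar X_t^{(i)}=\Big(B(\bar X_t^{(i)})-\tfrac12\bar P_t\Theta(\bar X_t^{(i)}+\bar m_t)\Big)\dd t+C\dd W_t^{(i)}+\bar P_t\,\dd\eta_t,
\end{equation}
where $\bar m_t,\bar P_t$ are their common mean and covariance under $\P^Y$. For the integrals to be defined, $\bar m,\bar P$ are understood to be progressively measurable for the filtration of $Y$, with $\|\bar PH^\top\|^2$ and $\|\bar P\Theta\bar m\|$ a.s.\ locally integrable in time. Existence of a solution is a hypothesis of \cite[Theorem 4.2]{lange2021}, and we keep it; well-posedness is studied in \cite{ertel2022}.

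\begin{theorem}\label{thm:cont}
Suppose that $\bar\pi_0$ has finite second moments and that $\bar X^{(i)}$, $i\ge1$, are strong solutions of \eqref{eq:mfc}. Put $r_t^{(i)}=X_t^{(i)}-\bar X_t^{(i)}$. Then, for all $T>0$ and $i\ge1$,
\[
\sup_{t\le T}\|r_t^{(i)}\|\to0\quad\text{and}\quad\sup_{t\le T}\av{\|r_t\|^2}\to0\qquad\text{a.s.}
\]
In particular, for almost every observation path these limits hold in $\P^Y$-probability.
\end{theorem}

\noindent
The weights are now $Z^{(i)}=1+\sup_{t\le T}\|\bar X_t^{(i)}\|$. We use two routine lemmas, proved in Appendices \ref{app:mf} and \ref{app:mart}.

\begin{lemma}\label{lem:mf}
For almost every observation path, the $\bar X^{(i)}$ are i.i.d.\ under $\P^Y$, and $Z^{(i)}$ has under $\P^Y$ every finite moment that $\bar\pi_0$ has. Moreover $\bar P_t=\bar P_0+\int_0^t\bar F_s\,\dd s$, where
\[
\bar F_t=\bar S_t+\bar S_t^\top+Q-\bar P_t\Theta\bar P_t,\qquad
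\bar S_t=\E^Y\big[B(\bar X_t^{(1)})(\bar X_t^{(1)}-\bar m_t)^\top\big].
\]
\end{lemma}

\begin{lemma}\label{lem:mart}
Let $L^M$ be real continuous local martingales starting at $0$, with quadratic variations $[L^M]$, and let $\tau_M\le T$ be random times, not necessarily stopping times. If $\sup_MM[L^M]_{\tau_M}<\infty$ a.s., then $\sup_{t\le\tau_M}|L_t^M|\to0$ a.s.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
In this proof $c$ denotes an a.s.\ finite random variable which may change from line to line but does not depend on $M$, $i$ or $t$. Let $\psi(x)=(x,xx^\top,B(x),B(x)x^\top)$ and
\[
\delta_t=\frac1M+\big\|\av{\psi(\bar X_t)}-\E^Y\psi(\bar X_t^{(1)})\big\|.
\]
The strong law under $\P^Y$ gives $\av{Z^2}\le c$, hence $\delta_t\le c$. It also gives $\delta_t\to0$ a.s.\ for each $t$. By Fubini's theorem and dominated convergence,
\[
\rho:=\delta_0+\int_0^T\delta_t\,\dd t\to0\quad\text{a.s.}
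\]
Define
\[
\eps_t=\max_{i\le M}\frac{\|r_t^{(i)}\|}{Z^{(i)}},\qquad
\tau=T\wedge\inf\{t\in[0,T]:\eps_t\ge1\}.
\]
The function $\eps$ is continuous with $\eps_0=0$, so $\eps_t\le1$ on $[0,\tau]$.

\smallskip\noindent
\emph{Moments.} For $t\le\tau$ we have $\|\psi(X_t^{(i)})-\psi(\bar X_t^{(i)})\|\le c\,\eps_t(Z^{(i)})^2$, and therefore
\[
\big\|\av{\psi(X_t)}-\E^Y\psi(\bar X_t^{(1)})\big\|\le c(\eps_t+\delta_t).
\]
The triples $(\bar x_t,P_t,F_t)$ and $(\bar m_t,\bar P_t,\bar F_t)$ are the values of one polynomial map at $(\av{\psi(X_t)},\frac M{M-1})$ and $(\E^Y\psi(\bar X_t^{(1)}),1)$. Both arguments are bounded by $c$. So both triples are bounded by $c$ on $[0,\tau]$, and there
\begin{equation}\label{eq:mom}
\|\bar x_t-\bar m_t\|+\|P_t-\bar P_t\|+\|F_t-\bar F_t\|\le c(\eps_t+\delta_t).
\end{equation}

\smallskip\noindent
\emph{The observation integral.} The covariation of $N$ and $\eta$ vanishes, since the $W^{(i)}$ are independent of $V$. Lemmas \ref{lem:P} and \ref{lem:mf} and partial integration give
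\begin{equation}\label{eq:ibp}
\begin{aligned}
\int_0^t(P_s-\bar P_s)\dd\eta_s
&=(P_0-\bar P_0)\eta_t+\int_0^t(F_s-\bar F_s)(\eta_t-\eta_s)\dd s\\
&\quad+N_t\eta_t-\int_0^t(\dd N_s)\eta_s.
\end{aligned}
\end{equation}
Each component $L$ of $N$ or of $\int(\dd N)\eta$ has the form $\frac1{M-1}\sum_i\int h^{(i)}\cdot\dd W^{(i)}$, with $\|h_s^{(i)}\|\le2\|C\|(1+\|\eta_s\|)\|\hat X_s^{(i)}\|$. Thus
\begin{equation}\label{eq:bracket}
[L]_\tau\le\frac c{M-1}\int_0^\tau\tr P_s\,\dd s\le\frac cM,
\end{equation}
and Lemma \ref{lem:mart} shows that
\[
\nu:=\sup_{t\le\tau}\Big(\|N_t\|+\Big\|\int_0^t(\dd N_s)\eta_s\Big\|\Big)\to0\quad\text{a.s.}
\]
By \eqref{eq:mom}, the norm of \eqref{eq:ibp} is at most $c(\rho+\nu+\int_0^t\eps_s\,\dd s)$ for $t\le\tau$.

\smallskip\noindent
\emph{Conclusion.} Again by \eqref{eq:mom}, the $\dd t$-coefficients in \eqref{eq:enkbf} and \eqref{eq:mfc} differ by at most $c(\eps_t+\delta_t)Z^{(i)}$ on $[0,\tau]$. Subtract the two equations and divide by $Z^{(i)}\ge1$ to obtain
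\[
\eps_t\le c\Big(\rho+\nu+\int_0^t\eps_s\,\dd s\Big),\qquad t\le\tau.
\]
Gronwall's lemma, applied to each path, yields
\begin{equation}\label{eq:final}
\sup_{t\le\tau}\eps_t\le c(\rho+\nu)\to0\quad\text{a.s.}
\end{equation}
If $\tau<T$ then $\eps_\tau=1$, so a.s.\ $\tau=T$ for all large $M$. The theorem follows from $\|r_t^{(i)}\|\le\eps_tZ^{(i)}$ and $\av{Z^2}\le c$.
\end{proof}

\section{Conclusion and Outlook}
\noindent
The three limit theorems of \cite{lange2021} follow from estimates for one quantity, the largest relative error of a particle. A bound on it dominates every interacting particle by a multiple of an i.i.d.\ weight. This is why no separate moment estimates for the ensemble are required. The constants depend on the time horizon and on the dimension, and uniformity in either would need further arguments. We have also not addressed the stopped mean square estimate in \cite[Remark 4.3]{lange2021}. Rates in expectation in continuous time would require control of the random constant in \eqref{eq:final}.

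\appendix
\section{Proofs of the auxiliary results}

\subsection{Proof of Lemma \ref{lem:P}}\label{app:P}
The coefficients are locally Lipschitz, so there is a unique strong solution up to an explosion time $\zeta$. Centering removes the observation term:
\[
\dd\hat X_t^{(i)}=\Big(B(X_t^{(i)})-\av{B(X_t)}-\tfrac12P_t\Theta\hat X_t^{(i)}\Big)\dd t+C\dd\big(W_t^{(i)}-\av{W_t}\big).
\]
The last term has covariation $(1-\frac1M)Q\,\dd t$. It\^o's formula for $\frac1{M-1}\sum_i\hat X^{(i)}(\hat X^{(i)})^\top$, together with $\sum_i\hat X^{(i)}=0$, gives the equation for $P$ on $[0,\zeta)$.

We have $\tr S_t=\frac M{M-1}\av{(B(X_t)-B(\bar x_t))\cdot\hat X_t}\le\|B\|_{\rm Lip}\tr P_t$ and $\tr(P_t\Theta P_t)\ge0$. With $\kappa=2\|B\|_{\rm Lip}+\tr Q$, the process $e^{-\kappa t}(1+\tr P_t)$ is therefore a nonnegative local supermartingale on $[0,\zeta)$, and its paths are a.s.\ bounded. Hence $P$ and $\int P\,\dd\eta$ are a.s.\ bounded on $[0,\zeta\wedge T)$ for every $T$. On this interval the $\dd t$-coefficient in \eqref{eq:enkbf} grows at most linearly in $\max_j\|X_t^{(j)}\|$. Gronwall's lemma bounds this maximum, so $\zeta=\infty$. \qed

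\subsection{Proof of Lemma \ref{lem:mf}}\label{app:mf}
The continuous process $U_t=\int_0^t\bar P_s(\dd\eta_s-\frac12\Theta\bar m_s\dd s)$ is determined by $Y$. Given $Y$, equation \eqref{eq:mfc} is the integral equation
\[
\bar X_t^{(i)}=X_0^{(i)}+CW_t^{(i)}+U_t+\int_0^t\Big(B(\bar X_s^{(i)})-\tfrac12\bar P_s\Theta\bar X_s^{(i)}\Big)\dd s,
\]
whose Lipschitz constant is integrable on $[0,T]$. By Picard iteration and Gronwall's lemma, its solution is a Lipschitz function of $(X_0^{(i)},W^{(i)})$ in the supremum norm, the same for all $i$. Conditioning on $Y$ does not change the joint law of these inputs. This proves the assertions on independence and moments.

Subtracting the $\E^Y$-expectation removes $U$. The process $\xi_t=\bar X_t^{(1)}-\bar m_t$ satisfies
\[
\dd\xi_t=\Big(B(\bar X_t^{(1)})-\E^YB(\bar X_t^{(1)})-\tfrac12\bar P_t\Theta\xi_t\Big)\dd t+C\dd W_t^{(1)}.
\]
Apply It\^o's formula to $\xi_t\xi_t^\top$ under $\P^Y$ and take expectations. The stochastic integral has mean zero because $\E^Y(Z^{(1)})^2<\infty$, and the equation for $\bar P$ results. \qed

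\subsection{Proof of Lemma \ref{lem:mart}}\label{app:mart}
Let $a,b>0$ and $\lambda=a/b$. The maximal inequality for the nonnegative supermartingales $\exp(\pm\lambda L^M-\frac12\lambda^2[L^M])$ gives
\[
\P\big[\,|L_t^M|\ge a\text{ and }[L^M]_t\le b\text{ for some }t\le T\,\big]\le2e^{-a^2/(2b)}.
\]
For $a=M^{-1/8}$ and $b=M^{-1/2}$ these probabilities are summable, so a.s.\ only finitely many of the events occur. Also $[L^M]_{\tau_M}\le M^{-1/2}$ for all large $M$, a.s. Hence $\sup_{t\le\tau_M}|L_t^M|\le M^{-1/8}$ for all large $M$, a.s. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}
At time $1$ both forecast ensembles equal $\xi_i=X_0^{(i),a}+W_1^{(i)}$. Let $m_M,P_M$ be the sample mean and variance of $\xi_1,\dots,\xi_M$, let $\bar P=\operatorname{Var}\xi_1$, and put $a_M=M^{1/\alpha}$. For $M\ge3$ we have $P_M=\frac{M-2}{M-1}P_{M-1}+\frac1M(\xi_M-m_{M-1})^2$. Therefore
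\[
\frac M{a_M^2}(P_M-\bar P)=\Big(\frac{\xi_M-m_{M-1}}{a_M}\Big)^2-u_M,
\]
where $u_M$ depends only on $\xi_1,\dots,\xi_{M-1}$. Let $I_M=[1,2]$ if $u_M\ge6$, and $I_M=[3,4]$ otherwise. Restricting to $|W_1^{(M)}|\le1$ and using the form of $\bar\pi_0$, we find a constant $c>0$ with
\[
\P\big[\xi_M/a_M\in I_M\,\big|\,\xi_1,\dots,\xi_{M-1}\big]\ge c/M
\]
for all large $M$. These conditional probabilities have infinite sum. By L\'evy's extension of the Borel--Cantelli lemma \cite[Section 12.15]{williams1991}, a.s.\ $\xi_M/a_M\in I_M$ for infinitely many $M$.

Consider large $M$ of this kind. Since $m_{M-1}/a_M\to0$, the square above is at most $5$ if $u_M\ge6$ and at least $8$ otherwise. In both cases $|P_M-\bar P|\ge a_M^2/M$. Moreover $\xi_M-\xi_1\ge a_M/2$. As $P_M\to\bar P$ and $\cT'(\bar P)\ne0$, there is $c'>0$ such that
\begin{align*}
2M^{1/p}\Delta_1^{M,p,a}&\ge|r_1^{(M),a}-r_1^{(1),a}|
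=|\cT(P_M)-\cT(\bar P)|\,|\xi_M-\xi_1|\\
&\ge c'a_M^3/M=c'M^{1/p}.
\end{align*}
Thus $\Delta_1^{M,p,a}\ge c'/2$ infinitely often. \qed

\end{document}
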